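\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main-theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\br}{br}
\newcommand{\Mg}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\KK}{\mathbb{K}}
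\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Involutions and spanning trees]{Hyperelliptic curves with A and D singularities via involutions and spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fedorchuk's theorems on moduli of quasi-admissible hyperelliptic covers with $A$ and $D$ singularities. The covers are treated as curves with an involution, so that no moduli of orbicurves are needed. Ampleness of the log canonical divisors is proved by writing down effective representatives, whose coefficients come from a random spanning tree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stable reduction trades a curve singularity for a pointed stable curve. Let $p\in C$ be a planar singularity with $s$ branches, other than a node, and consider a one-parameter smoothing of $C$. After a finite base change, a blow-up of an ideal supported at $p$ normalizes the central fiber at $p$ and attaches to the $s$ branches a stable $s$-pointed curve of genus $\gamma=\delta(p)-s+1$, the \emph{tail}. The tail depends only on the completion of the family at $p$, that is, on the induced arc in $\Def(\hat\cO_{C,p})$; see \cite[Sections 2--3]{H1}.

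\begin{definition}[{Stack of stable limits; \cite[Section 3]{H1}, \cite[Section 1]{F1}}]
The \emph{stack of stable limits} of $p\in C$ is the locus of all tails in $\Mg{\gamma,s}$, with its reduced structure. We write $\cT_{A_n}$ for the singularity $y^2=x^{n+1}$, and $\cT_{D_n}$ for $x(u^2-x^{n-2})=0$.
\end{definition}

Hassett \cite{H1} showed that the general tail in these two cases is hyperelliptic. Fedorchuk \cite{F1} then described $\cT_{A_n}$ and $\cT_{D_n}$ as moduli stacks of double covers and ran a log minimal model program for them. (A related resolution of the moduli map, for all ADE singularities, is due to Casalaina-Martin and Laza \cite{CML}.) Fedorchuk builds his stacks in layers: rational curves marked by divisors, orbicurves, a root stack, and square roots of line bundles in families. He finds the log canonical models by computing with tautological classes and applying the ampleness theorem of \cite{F2}. That theorem rests in turn on a nefness theorem for fibered surfaces, an induction on dimension, and Kleiman's criterion.

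We reprove his theorems without these steps. A cover is recorded by its source and its involution, and smoothness of the moduli stack follows by averaging. Ampleness is reduced to an elementary lemma on random trees, which we prove. We also supply an argument for the identification with the stacks of stable limits, for which \cite{F1} gives no details. Apart from standard facts on curves and stacks, the only input is Hassett's space of weighted pointed rational curves \cite{H2}, which \cite{F1} uses as well.

Several ingredients have earlier sources. Hyperelliptic curves are treated as curves with an involution in, for example, \cite{Cor} and, with $A$ singularities, \cite{Per}. Our valuative argument is the one for admissible covers \cite{HM}. The normal form in Example \ref{E:normal}, the extension across codimension two in Section \ref{S:reduction}, and the substitution relating $A_{n-1}$ to $D_n$ in Section \ref{S:limits} come from \cite{F1}. Compactifying a versal family with $\GG_m$ action is Pinkham's idea \cite{Pin}. For positive weights, the statement of Proposition \ref{P:ample} and the discrepancies \eqref{E:discrepancy} are in \cite{F2}. Weightings of complete graphs are used to prove semiampleness in \cite{F3}, and Cavey and Genlik \cite[Section 5]{CG} relate the effective boundary expressions of $K+\Delta$ on $\Mg{0,n}$ to the spanning tree polytope. What we add to this method is a distribution on trees adapted to the weights and to a given point of the moduli space.

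\subsection{Statement of results}
The stack $\cH_n[k]$ parameterizes stable double covers $X\to Y$ of rational trees with $n+1$ branch points, of which at most $k+1$ coincide. Thus $X$ has at worst $A_k$ singularities. For $\cH_n[k,\ell]$ there are $n$ branch points and a marked point $\chi\in X$, which may meet at most $\ell$ of them. This is what ``at worst $D_\ell$'' means in \cite{F1}. Precise definitions are in Section \ref{S:covers}. We denote by $\delta_\irr$, $\delta_\red$ and $\delta_W$ the reduced divisors where, respectively, two branch points coincide, $Y$ is reducible, and $\chi$ lies over a branch point.

\begin{main-theorem}[$A_n$ case; Fedorchuk]\label{main1}
Let $n\geq 2$ and $1\leq k\leq n-1$.
\begin{enumerate}
\item The stack $\cH_n[k]$ is smooth, proper, and Deligne--Mumford.
\item $\cH_n[1]\simeq\cT_{A_n}$.
\item For $k\leq n-2$ there is a divisorial contraction $\cH_n[k]\to\cH_n[k+1]$.
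\item $\cH_n[n-1]$ is isomorphic to $\cP(2,3,\dots,n+1)$ for odd $n$, and to $\cP(4,6,\dots,2n+2)$ for even $n$.
\item For every rational $\alpha\in\left(\frac1{k+2},\frac1{k+1}\right]$,
\[
H_n[k]=\proj R\bigl(\cH_n[1],\,K_{\cH_n[1]}+(\alpha+\tfrac12)\delta_\irr+\delta_\red\bigr).
\]
\end{enumerate}
\end{main-theorem}

\begin{main-theorem}[$D_n$ case; Fedorchuk]\label{main2}
Let $n\geq4$, $1\leq k\leq n-1$ and $1\leq\ell\leq\min\{k+1,n-1\}$.
\begin{enumerate}
\item The stack $\cH_n[k,\ell]$ is smooth, proper, and Deligne--Mumford.
\item $\cH_n[1,2]\simeq\cT_{D_n}$.
\item Whenever the indices are in range, there are divisorial contractions from $\cH_n[k,\ell]$ to $\cH_n[k+1,\ell]$ and to $\cH_n[k,\ell+1]$. They form a commutative diagram.
\item $\cH_n[n-1,n-1]$ is isomorphic to $\cP(\frac n2,1,2,\dots,n-1)$ for even $n$, and to $\cP(n,2,4,\dots,2n-2)$ for odd $n$.
\item For all rational $\alpha\in\left(\frac1{k+2},\frac1{k+1}\right]$ and $\beta\in(1-(\ell+1)\alpha,\,1-\ell\alpha]$ with $\alpha+\beta>\frac1{k+2}$,
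\[
H_n[k,\ell]=\proj R\bigl(\cH_n[1,1],\,K_{\cH_n[1,1]}+(\alpha+\tfrac12)\delta_\irr+(2\alpha+2\beta-1)\delta_W+\delta_\red\bigr).
\]
\end{enumerate}
\end{main-theorem}

\begin{remark}
The inequality $\alpha+\beta>1/(k+2)$ does not appear in \cite{F1}. It is automatic when the weight $\beta$ is positive, as the definitions there require. For $\ell=k+1$, however, the stated interval also contains values $\beta\leq0$. We treat these too, and Example \ref{E:negative} shows that the inequality then cannot be dropped.
\end{remark}

\subsubsection*{Roadmap of the proof}
Section \ref{S:rational} recalls Hassett's spaces. Parts (1) and (4) are proved in Section \ref{S:covers}, Parts (3) in Section \ref{S:reduction}, Parts (5) in Section \ref{S:MMP}, and Parts (2) in Section \ref{S:limits}.

\subsection{Notation and conventions}
The base field $\KK$ is algebraically closed of characteristic $0$. The coarse space of a stack $\cH$ is written $H$, weighted projective stacks are written $\cP(\cdots)$, and $R(\cH,L)=\bigoplus_{m\geq0}\mathrm H^0(\cH,\lfloor mL\rfloor)$. A \emph{divisorial contraction} is a proper birational morphism whose exceptional locus is a nonempty divisor with image of codimension at least two.

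The two theorems are proved together. In case (A) we set $d=n+1$ and $S=\{1,\dots,d\}$. In case (D) we set $d=n$ and $S=\{0,1,\dots,d\}$. So $|S|=n+1$ in both cases. The index $0$ stands for $\chi$ and the others for the branch points. In case (A), ignore every mention of the index $0$ and of $\chi,\beta,\ell,\delta_W$.

\section{Weighted pointed rational curves}\label{S:rational}

\subsection{Stability}
Let $\alpha,\beta$ be rational numbers with
\begin{equation}\label{E:weights}
\tfrac1{k+2}<\alpha\leq\tfrac1{k+1},\qquad 1-(\ell+1)\alpha<\beta\leq1-\ell\alpha .
\end{equation}
Set $a_0=\beta$, $a_i=\alpha$ for $i\geq1$, and $a_I=\sum_{i\in I}a_i$. Call $I\subset S$ \emph{light} if $a_I\leq1$, and \emph{heavy} otherwise. This notion depends only on $(k,\ell)$, and for each $(k,\ell)$ one can choose $\beta>0$. All pairs are light and $S$ is heavy.

Let $Y$ be a nodal curve of genus $0$ with a smooth point $\tau$ and smooth points $\sigma_i\neq\tau$ for $i\in S$. Root its dual tree at the component containing $\tau$. For a component $v$, let $S_v$ be the set of $i$ such that $\sigma_i$ lies on $v$ or on a descendant of $v$. It is partitioned into \emph{blocks} of two kinds: the sets $S_{v'}$ for the children $v'$ of $v$, and the \emph{clusters}, each consisting of all markings at one point of $v$.

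We call $Y$ \emph{stable} if every cluster is light, and every $S_v$ is heavy and has at least two blocks. For positive weights the conditions on $S_v$ amount to ampleness of $\omega_Y(\tau+\sum a_i\sigma_i)$. By \cite[Theorems 2.1 and 4.1]{H2}, stable curves have a smooth irreducible projective fine moduli space $M$. Moreover, lowering the weights induces a birational morphism, given by contracting the components that become unstable.

\subsection{Walls}\label{S:walls}
To pass from $(k,\ell)$ to $(k+1,\ell)$, take $\alpha=1/(k+2)$ and $\beta$ in the interior of its interval in \eqref{E:weights}. To pass to $(k,\ell+1)$, take $\alpha$ in the interior of its interval and $\beta=1-(\ell+1)\alpha$. These \emph{wall weights} are positive and satisfy \eqref{E:weights} for the new indices. After a slight increase they satisfy it for the old ones. Hence $M$ maps to the corresponding space for any larger indices. The sets that become light at a wall are those of wall weight exactly $1$. They are proper subsets of $S$ with at least three elements.

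\subsection{Boundary divisors}
Let $\Delta_{ij}\subset M$ be the divisor $\sigma_i=\sigma_j$. For heavy $I\subsetneq S$, let $\Delta_I$ be the divisor of curves with $S_v=I$ for some $v$. Scaling the weights down until their sum is just above $1$ gives a morphism $\kappa\colon M\to\PP^{n-1}$. Its target is the space of nonconstant tuples $(x_i)_{i\in S}$ modulo translation and scaling, and its exceptional divisors are the $\Delta_I$.

Near a general point of $\Delta_I$ we have $x_i=z+tu_i$ for $i\in I$, where $t$ smooths the node and the $u_i$ are the positions on the leaf. So $\Delta_I$ is generically the exceptional divisor of the blow-up of the linear space $L_I=\{x_i=x_j: i,j\in I\}$, which has codimension $|I|-1$. Therefore
\begin{equation}\label{E:kappa}
K_M=\kappa^*K_{\PP^{n-1}}+\sum_I(|I|-2)\Delta_I,\qquad
\kappa^*\{x_i=x_j\}=\Delta_{ij}+\sum_{I\ni i,j}\Delta_I .
\end{equation}

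\section{Quasi-admissible covers as curves with an involution}\label{S:covers}

\begin{definition}[Covers]\label{D:cover}
A \emph{cover} over an algebraically closed field is a connected reduced proper curve $X$ with an involution $\iota$ and a smooth point $\tau_1$, such that $Y=X/\iota$ is nodal of genus $0$ and every fixed point has one of the formal types
\begin{enumerate}
\item[(a)] $y^2=x^m$ with $m\geq1$ and $\iota(x,y)=(x,-y)$;
\item[(b)] $z_1z_2=0$ with $\iota(z_1,z_2)=(-z_1,-z_2)$.
\end{enumerate}
Put $\tau_2=\iota\tau_1$, and let $\tau\in Y$ be the image of $\tau_1$. The \emph{branch divisor} $D\subset Y$ has multiplicity $m$ under each point of type (a) other than $\tau_1$. We require $\deg D=d$. A \emph{family of covers} is a flat proper family $X\to T$ with an involution and a section $\tau_1$, whose geometric fibers are covers, and with $\tau_2=\tau_1$ if $d$ is odd.
\end{definition}

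The remaining singular points of $X$ are nodes exchanged in pairs. At a fixed point in a family, choose eigen-coordinates and an invariant equation. Weierstrass preparation, respectively the Morse lemma, brings it to the form
\begin{equation}\label{E:local}
\text{(a)}\quad y^2=x^m+t_2x^{m-2}+\dots+t_m,\qquad\text{(b)}\quad z_1z_2=t,
\end{equation}
where the $t_i$ and $t$ are functions on the base. Hence being a cover is an open condition, $Y\to T$ is a family of nodal curves, and $D$ is a relative Cartier divisor in its smooth locus.

\begin{definition}[Stable covers]
In case (D) we add a section $\chi$ of $X$, with image $\sigma_0$ in $Y$. A cover is \emph{stable} if $(Y,\tau)$, marked by $\sigma_0$ and by the points of $D$, is stable. The stack $\cH$ of stable covers is denoted $\cH_n[k]$ in case (A) and $\cH_n[k,\ell]$ in case (D).
\end{definition}

These are the stacks of \cite[Section 3]{F1}. An object there is a flat double cover $\cX\to\cY$ of a rational orbicurve, branched along $D$, with the points over $\tau$ ordered if $d$ is even. The orbicurve has stabilizer $\mu_2$ exactly at the \emph{odd} points: the nodes separating an odd number of branch points from $\tau$, and $\tau$ itself if $d$ is odd. The stabilizer acts by $-1$ on each branch and exchanges the two sheets. So $\cX$ has no stack structure, and with its covering involution it satisfies Definition \ref{D:cover}.

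Conversely, take a cover $(X,\iota)$. A double cover of $\PP^1$ has a branch divisor of even degree. By induction from the leaves, a node of $Y$, or $\tau$, therefore lies under a fixed point exactly when it is odd. We recover $\cY$, over any base, by gluing $[X/\iota]$ away from $D$ to $X/\iota$ away from the odd points. The two constructions are inverse because an \'etale double cover is a $\mu_2$-torsor.

\begin{example}[Irreducible $Y$; proof of Parts (4)]\label{E:normal}
Suppose that $Y\to T$ is smooth. Then $X$ is a flat double cover of a $\PP^1$-bundle. Locally on $T$ it is given by $y^2=F(x)$, where $\tau=\infty$ and $F$ has degree $d$ and invertible leading coefficient. Rescale $x$ and $y$ so that
\[
F=x^d+c_1x^{d-1}+\dots+c_d
\]
and, if $d$ is even, so that $y/x^{d/2}=1$ at $\tau_1$. Translate $x$ so that $c_1=0$ in case (A), and so that $\chi=(0,b)$ in case (D). In the latter case $c_n=b^2$.

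The normalized pairs $(x,y)$ form a $\GG_m$-torsor over $T$, where $\GG_m$ acts with weights $(1,d/2)$ if $d$ is even and $(2,d)$ if $d$ is odd. Hence the covers with irreducible $Y$ and $\sigma_0\neq\tau$ form the stack $[V/\GG_m]$, where $V$ is the affine space with coordinates
\[
\text{(A)}\quad c_2,\dots,c_{n+1},\qquad\qquad\text{(D)}\quad b,c_1,\dots,c_{n-1}.
\]
Here $c_i$ has the weight of $x^i$, and $b$ has the weight of $y$. For $k=\ell=n-1$ all proper subsets of $S$ are light. Stability then says that $Y$ is irreducible and the markings do not all coincide. So $\cH=[(V\smallsetminus0)/\GG_m]$, which is Parts (4).
\end{example}

\subsection{Deformation theory}
We use the following standard facts; see \cite[Moduli of Curves]{Stacks} and \cite[Section 1]{CML}. Proper reduced curves with planar singularities and distinct smooth marked points form a smooth algebraic stack, locally of finite type. The deformations of such a curve map smoothly onto the product of the deformation spaces of its singular points.

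\begin{lemma}\label{L:smooth}
The stack of all covers and the total space of its universal curve are smooth algebraic stacks. Covers with smooth $X$ are dense.
\end{lemma}

\begin{proof}
Algebraicity follows because the involutions of a family of curves form a closed subspace of its automorphism space.

Take a cover over an Artinian ring, and a small extension of that ring. The classes of liftings of the marked curve $(X,\{\tau_1,\tau_2\})$ form a nonempty affine space on which $\iota$ acts affinely. The midpoint of an orbit is fixed, so on this lifting $\iota$ extends to an automorphism $\iota'$. We have $\iota'^2=1+\theta$ for an infinitesimal vector field $\theta$ commuting with $\iota'$. Then $\iota'(1-\theta/2)$ is an involution. This proves that the stack is smooth.

Averaging also lifts every invariant first-order deformation of the singular points to an invariant one of the marked curve, and hence to one of the cover. The equations \eqref{E:local} are the miniversal ones. So on a smooth chart their parameters, together with one smoothing parameter for each pair of exchanged nodes, have independent differentials. The remaining two claims can now be read off from \eqref{E:local}.
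\end{proof}

\subsection{Properness}
Let $q\colon M\to N=M/\mathfrak S_d$ be the quotient by permutations of $1,\dots,d$. For a stable cover over $T$, ordering the points of $D$ is a finite flat base change $T'\to T$ with $T'/\mathfrak S_d=T$. The equivariant map $T'\to M$ descends to $T\to N$. This defines the \emph{branch morphism} $\br\colon\cH\to N$.

\begin{theorem}[Parts (1)]\label{T:proper}
$\cH$ is an irreducible smooth proper Deligne--Mumford stack, and its coarse space $H$ is finite and surjective over $N$.
\end{theorem}

\begin{proof}
The stack $\cH$ is open in the stack of all covers in case (A), and in its universal curve in case (D). So it is smooth by Lemma \ref{L:smooth}, and irreducible by that lemma and Example \ref{E:normal}. A cover is glued, in one of finitely many ways, from the double covers of the components of $Y$ branched along $D$ and the odd points. Hence $\br$ has finite fibers and, as there are finitely many dual trees, $\cH$ is of finite type. Automorphism groups are finite, since those of $(Y,\tau,\sigma_0,D)$ and of $X$ over $Y$ are. So $\cH$ is Deligne--Mumford.

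We check the valuative criteria on the dense open substack of smooth covers. Let $A$ be a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field, and let $y^2=F(x)$ be a smooth cover over its fraction field. After a finite base change $F$ splits, and the marked line has a unique stable model $Y$ over $A$. Any stable extension $X$ is finite over $Y$. It is also normal, having smooth generic fiber and reduced special fiber. So it must be the normalization of $Y$ in the field generated by $\sqrt F$. This proves separatedness.

For existence, we compute this normalization after adjoining $\sqrt\pi$ to $A$. In the complete local rings of $Y$, units and powers of $\pi$ are then squares. At a smooth point of the special fiber we get $y^2=f$, where $f$ is an equation of $D$, or of $D+\tau$ if $d$ is odd. At a node $\eta_1\eta_2=\pi^e$, the divisor of $F$ is supported on the two branches, so $F$ is a unit times $\eta_1^i\pi^j$. For even $i$ we get two exchanged nodes. For odd $i$ we get $z_1z_2=\pi^{e/2}$ with $z_1^2=\eta_1$ and $z_2^2=\eta_2$, which is of type (b). So the normalization is a cover. The sections $\tau_1$ and $\chi$ extend by properness.

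Finally, $H$ exists by \cite{KM}, and $H\to N$ is proper, quasi-finite and dominant.
\end{proof}

\section{Reduction morphisms}\label{S:reduction}

\begin{theorem}[Parts (3)]\label{T:reduction}
Let $\cH'$ be obtained from $\cH$ by increasing $k$ or $\ell$ by one. The identity on covers that are stable in both senses extends to a divisorial contraction $r\colon\cH\to\cH'$.
\end{theorem}

\begin{proof}
Let $X\to Y\to T$ be the universal cover over an \'etale chart of $\cH$, and use the wall weights of Section \ref{S:walls}. The $\QQ$-line bundle $\omega_{Y/T}(\tau+\alpha D+\beta\sigma_0)$ has degree zero on leaves of weight $1$ and positive degree on all other components. A line bundle of nonnegative multidegree on a rational tree is globally generated and has no $\mathrm H^1$. So a multiple defines a morphism $\xi\colon Y\to Y'$, compatible with base change, which contracts exactly those leaves to smooth points.

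The set $\Sigma\subset Y'$ of these points is finite over a proper closed subset of $T$. It thus has codimension at least two, and $Y'$ is smooth along it. On a neighborhood of $\Sigma$, with $\Sigma$ removed, $X$ is a flat double cover, given by a line bundle and a section of its square. Both extend uniquely across $\Sigma$. We obtain a cover $X'\to Y'$ with branch divisor $\xi_*D$. The section $\chi$ extends because $X'\to Y'$ is finite and $T$ is normal. The new cover is stable for the wall weights. The construction is canonical, so it descends to $r\colon\cH\to\cH'$. Uniqueness of the extension also shows that the diagram in Main Theorem \ref{main2} commutes.

A cover is unchanged by $r$ unless it lies over $q(\Delta_I)$ for some $I$ of weight $1$. As $H\to N$ is finite and surjective, such covers form a nonempty divisor. Their images are not objects of $\cH$, and they have a cluster of size $|I|\geq3$. The locus of covers with such a cluster has codimension at least two, since the same is true in $M$.
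\end{proof}

\section{The log minimal model program}\label{S:MMP}

Fix $\alpha,\beta$ as in Parts (5), and put
\[
B_M=\sum_{i<j}(a_i+a_j)\Delta_{ij}+\sum_I\Delta_I,\qquad
B_\cH=(\alpha+\tfrac12)\delta_\irr+(2\alpha+2\beta-1)\delta_W+\delta_\red .
\]

\subsection{Random trees and ampleness}

\begin{lemma}\label{L:tree}
For every $Y\in M$ there is a random tree $G$ with vertex set $S$, and with rational edge probabilities $w_{ij}$, such that:
\begin{enumerate}
\item[(i)] the restriction of $G$ to every $S_v$ is connected;
\item[(ii)] $w_{ij}\leq a_i+a_j$, with equality exactly when $i$ and $j$ are in the same cluster;
\item[(iii)] if $i,j,h$ lie in three different blocks of some $S_v$ and $h\neq0$, then with positive probability the path from $i$ to $j$ passes through $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose that all weights are positive. For each component $v$ do the following.
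\begin{itemize}
\item Choose a \emph{hub} $h\in S_v$ with probability $p_h=a_h/a_{S_v}$. Since $S_v$ is heavy, $p_h<a_h$.
\item For each child $v'$ with $h\notin S_{v'}$, join $h$ to the largest element of $S_{v'}$.
\item For each cluster $C$ on $v$, choose a \emph{center} $c\in C\cup\{h\}$ and join it to all other elements of $C\cup\{h\}$. Choose it so that $c=h$ whenever $h\in C$, and so that overall $\Pr(c=i)=a_i$ for every $i\in C$.
\end{itemize}
The last choice is possible. Put $p_C=\sum_{i\in C}p_i$. Given $h\notin C$, take $c=i\in C$ with probability $(a_i-p_i)/(1-p_C)$, and $c=h$ otherwise. These numbers sum to at most $1$ because $C$ is light.

By induction from the leaves, the edges drawn at $v$ and its descendants form a tree with vertex set $S_v$. This gives (i). If $i$ and $j$ are in one cluster, they are joined exactly when one of them is its center, so $w_{ij}=a_i+a_j$. Otherwise they lie in different blocks of some $S_v$. Every edge between different blocks of $S_v$ contains the hub of $v$. This gives $w_{ij}\leq p_i+p_j<a_i+a_j$, and it also gives (iii).

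Now suppose $\beta\leq0$. Then $\ell=k+1$, so each $S_v$ contains at least $k+2$ nonzero indices and each cluster at most $k+1$. Run the construction with $a_0$ replaced by $0$. The vertex $0$ is then a leaf of $G$, joined to the center of its cluster $C$. Join it instead to a second center, chosen by the same rule but with $\Pr(c=i)=\alpha+\beta$ for $i\in C\smallsetminus\{0\}$. This is possible because $p_i\leq1/(k+2)<\alpha+\beta\leq\alpha$. Properties (i)--(iii) follow as before.
\end{proof}

\begin{prop}\label{P:ample}
The divisor $K_M+B_M$ is ample.
\end{prop}

\begin{proof}
Given $Y\in M$, take $G$ as in Lemma \ref{L:tree}. Let $w_I$ be the expected number of edges of $G$ inside $I$. Since $G$ has $n$ edges, $K_{\PP^{n-1}}\sim_\QQ-\sum w_{ij}\{x_i=x_j\}$. By \eqref{E:kappa},
\[
K_M+B_M\ \sim_\QQ\ E_Y:=\sum_{i<j}(a_i+a_j-w_{ij})\Delta_{ij}+\sum_I(|I|-1-w_I)\Delta_I .
\]
A forest on $I$ has at most $|I|-1$ edges, with equality exactly when it is connected. So (i) and (ii) show that $E_Y$ is effective and misses the point $Y$. Hence $K_M+B_M$ is semiample, and it remains to show that it has nonzero degree on every irreducible complete curve $\Gamma\subset M$.

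Suppose the degree is zero, and take a general point $Y\in\Gamma$. Then $\Gamma$ is disjoint from $E_Y$. Let $i,j,h$ be as in (iii). By \eqref{E:kappa}, the function $(x_i-x_h)/(x_i-x_j)$ has poles only along $\Delta_{ij}$ and along those $\Delta_I$ with $i,j\in I$ and $h\notin I$. By (ii) and (iii), all of these lie in the support of $E_Y$. So the function is constant on $\Gamma$. On curves with the same blocks as $Y$, these functions are cross-ratios of special points on the components $v$, and together they determine the curve. Thus $\Gamma$ is a point, a contradiction.
\end{proof}

\subsection{Log canonical divisors on $\cH$}
As $B_M$ is invariant, there is a $\QQ$-divisor $B_N$ with $K_M+B_M=q^*(K_N+B_N)$. Here and below, all canonical divisors are computed from one rational form on $N$. By the Hurwitz formula, such an identity says the following: along each prime divisor with ramification index $e$, the boundary coefficients $\lambda$ upstairs and $\lambda'$ downstairs satisfy
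\begin{equation}\label{E:hurwitz}
1-\lambda=e(1-\lambda').
\end{equation}

\begin{lemma}\label{L:crepant}
$K_\cH+B_\cH=\br^*(K_N+B_N)$.
\end{lemma}

\begin{proof}
By \eqref{E:hurwitz}, the coefficient $1$ is preserved whatever $e$ is. This settles the components of $\delta_\red$.

Where $Y$ is irreducible, both $q$ and $\br$ factor through the stack of polynomials $F$ modulo scaling of $x$, normalized as in Example \ref{E:normal}. The map from $M$ sends roots to coefficients. It has index $2$ along $\Delta_{ij}$ for $i,j\geq1$, and is \'etale elsewhere. So the boundary induced on the stack of polynomials is $\alpha+\frac12$ times the discriminant, plus $(\alpha+\beta)\{c_n=0\}$ in case (D). The map from $\cH$ is \'etale in case (A), and is given by $c_n=b^2$ in case (D). By \eqref{E:hurwitz}, the divisor $\delta_W=\{b=0\}$ gets the coefficient $2(\alpha+\beta)-1$.
\end{proof}

\subsection{Log canonical models}

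\begin{proof}[Proof of Parts (5)]
Let $M_1$, $N_1$, $\cH_1$ be the spaces for $k=\ell=1$. Define their boundaries by the same formulas, keeping the given $\alpha,\beta$. Lemma \ref{L:crepant} applies to them, since its proof uses no inequalities. Let $\rho\colon M_1\to M$ and $r\colon\cH_1\to\cH$ be the reduction morphisms.

The exceptional divisors of $\rho$ are the $\Delta_I$ with $|I|\geq3$ and $a_I\leq1$. For such $I$, the map $M\to\PP^{n-1}$ is an isomorphism over the general point of $L_I$, where $B_M$ has multiplicity $(|I|-1)a_I$. Therefore
\begin{equation}\label{E:discrepancy}
K_{M_1}+B_{M_1}-\rho^*(K_M+B_M)=\sum_{|I|\geq3,\ a_I\leq1}(|I|-1)(1-a_I)\Delta_I\ \geq0 .
\end{equation}
By Lemma \ref{L:crepant}, this divisor and $K_{\cH_1}+B_{\cH_1}-r^*(K_\cH+B_\cH)$ are pullbacks of the same divisor on $N_1$. So the latter is effective too.

The stacks $\cH_1$ and $\cH$ share the open substack $\cU\subset\cH$ where all clusters have at most two elements. Its complement in $\cH$ has codimension at least two. For sufficiently divisible $m$ we get inclusions
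\[
\mathrm H^0\bigl(\cH,m(K_\cH+B_\cH)\bigr)\subset\mathrm H^0\bigl(\cH_1,m(K_{\cH_1}+B_{\cH_1})\bigr)\subset\mathrm H^0\bigl(\cU,m(K_\cH+B_\cH)\bigr),
\]
and the outer terms are equal. By Proposition \ref{P:ample}, Lemma \ref{L:crepant} and finiteness of $H\to N$, the divisor $K_\cH+B_\cH$ comes from an ample $\QQ$-divisor on $H$. Hence $H=\proj R(\cH_1,K_{\cH_1}+B_{\cH_1})$.
\end{proof}

\begin{example}\label{E:negative}
Take $(n,k,\ell)=(4,2,3)$, $\alpha=1/3$ and $\beta=-1/6$. Then \eqref{E:weights} holds, but $\alpha+\beta<1/4$. Here $M$ is the blow-up of $\PP^3$ at the point $L_{\{1,2,3,4\}}$. The lines through this point cover $M$, and $K_M+B_M$ has degree $-2+1+4(\alpha+\beta)<0$ on them. The comparison of sections above used only \eqref{E:weights}. So the ring in Main Theorem \ref{main2}(5) vanishes in positive degrees, and its $\proj$ is empty.
\end{example}

\section{Stable limits of $A$ and $D$ singularities}\label{S:limits}

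Let $X\to V$ be the family of Example \ref{E:normal}, and let $V^\circ\subset V$ be the locus of smooth fibers. Mark the fibers by the one or two points over $\tau$, and by $\chi$. The number of markings is the number $s$ of branches of the singularity, and we get a morphism $V^\circ\to\Mg{\gamma,s}$.

\begin{prop}\label{P:tails}
The stack $\cT_{A_n}$, respectively $\cT_{D_n}$, is the closure of the image of $V^\circ$.
\end{prop}

\begin{proof}
We first find a flat proper family $Z\to V$, with $s$ disjoint sections in its smooth locus, such that:
\begin{enumerate}
\item[(i)] $Z_0$ has a single singular point $p$, of the given type, and the family is miniversal at $p$;
\item[(ii)] the normalization of $Z_0$ consists of $s$ copies of $\PP^1$, each with one point over $p$ and one marked point;
\item[(iii)] the smooth fibers are those over $V^\circ$, and there $Z\simeq X$ as pointed families.
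\end{enumerate}
In case (A), take $Z=X$. In case (D), write $F=xg(x)+b^2$. The substitution $y=xu-b$ identifies $X$, over $x\neq0,\infty$, with
\[
xu^2-2bu=g(x)=x^{n-1}+c_1x^{n-2}+\dots+c_{n-1},
\]
which is the miniversal deformation of $D_n$. Let $Z$ be the closure of this hypersurface in $\mathbb A^1_x\times\PP^1_u\times V$, glued to $X$ over $x\neq0$. Mark it by the points over $\tau$ and by $(x,u)=(0,\infty)$. Then (i) and (ii) are visible from $x(u^2-x^{n-2})=0$. If $b=c_{n-1}=0$, the fibers of both $X$ and $Z$ are singular. Elsewhere $Z$ is a finite flat double cover of the $x$-line with discriminant $F$, so it equals $X$. Since $y=b+g/u$, the point $(0,\infty)$ corresponds to $\chi$. This gives (iii).

Take an arc in $V$ centered at $0$ with generic point in $V^\circ$. Stable reduction at $p$ replaces $Z_0$ by the tail with the $s$ lines of (ii) attached. Contracting these lines moves the markings to the attaching points. Thus the tail of the arc is the limit in $\Mg{\gamma,s}$ of its pointed generic fiber.

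Conversely, each point of the closure is the limit of some $\KK((\pi))$-point of $V^\circ$. All weights of $\GG_m$ on $V$ are positive. Acting by a high power of $\pi$ therefore turns this point into an arc centered at $0$, without changing the pointed generic fiber. So the limit is a tail.
\end{proof}

Since $\cH$ is reduced and smooth covers are dense in it, the next result completes the proof of Parts (2).

\begin{prop}
On $\cH_n[1]$ and on $\cH_n[1,2]$, the morphism sending a smooth cover to its pointed curve extends to a closed immersion into $\Mg{\gamma,s}$.
\end{prop}

\begin{proof}
\emph{Case (A).} For $k=1$ the curve $X$ is nodal. Its dualizing sheaf, twisted by the points over $\tau$, is the pullback of the ample $\QQ$-line bundle $\omega_Y(\tau+\frac12D)$. So $X$ is a stable pointed curve, and we have a proper morphism $\cH_n[1]\to\Mg{\gamma,s}$. Its fiber over a family is locally closed in the scheme of isomorphisms $(X,\tau_1,\tau_2)\to(X,\tau_2,\tau_1)$. Hence it is representable and unramified. It remains to show that $\iota$ is determined by the pointed curve, over an algebraically closed field.

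Attach to the marked points a fixed smooth curve of genus $2$, along a Weierstrass point or a conjugate pair. We get a stable curve $X^+$, and $\iota$ extends to it with quotient of genus $0$. So $\iota$ acts by $-1$ on $\mathrm H^1(X^+,\cO)$, and hence on $\Pic^0(X^+)$. An automorphism of a stable curve is determined by its action on $\Pic^0$ \cite[Theorem 1.13]{DM}. Thus $\iota$ is unique.

\emph{Case (D).} Let $\cX$ be the universal curve over $\cH_{n-1}[1]$. It is smooth by Lemma \ref{L:smooth}. Since $\Mg{\gamma,s}$ is the universal curve over $\Mg{\gamma,s-1}$ \cite{Kn}, case (A) makes $\cX$ a closed substack of $\Mg{\gamma,s}$. We show that $\cH_n[1,2]\simeq\cX$.

For $(k,\ell)=(1,2)$, a set is light exactly when it contains at most two branch points. So $X$ is nodal, and $\omega_Y(\tau+\frac12D)$ has positive degree except on a component $v$ whose only blocks are $\{0\}$ and one $S_{v'}$. Over such a $v$ lie either two lines exchanged by $\iota$, or one line on which $\iota$ fixes both special points. Forget $\chi$ and stabilize the pointed curve $X$ \cite{Kn}. This contracts exactly these lines and commutes with base change. The involution descends, giving an object of $\cH_{n-1}[1]$. Together with the image of $\chi$, this defines a proper birational morphism $\cH_n[1,2]\to\cX$.

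The morphism is injective on geometric points. Indeed, lines have been contracted exactly when the image of $\chi$ lies over $\tau$ or over a node of the quotient. They are reinserted at that image and its conjugate, and the position of $\chi$ on its line is unique up to scaling. The morphism is also injective on automorphism groups. An element of the kernel fixes three points of the line through $\chi$ and commutes with $\iota$, so it is trivial on the contracted lines too. Hence the morphism is representable and finite. It is birational and $\cX$ is normal, so it is an isomorphism.
\end{proof}

\end{document}
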